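\documentclass[11pt]{article}
\usepackage{hyperref}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Fset}{\mathbb{F}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\od}{\overline{\xi}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{{\bf The Generalized Orthogonality Dimension and Minrank of Kneser Graphs: Exact Values over Every Field}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\em $k$th orthogonality dimension} of a graph is the least dimension of a Euclidean space in which its vertices can be assigned $k$-dimensional subspaces, with orthogonal subspaces on adjacent vertices. Golovnev and Haviv asked whether, for the Kneser graph $K(d,s)$ and for $k=qs-r$ with $0\le r<s$, this parameter equals $qd-2r$, at least up to an additive term independent of $d$. This is the value that Stahl (J.~Comb.~Theo.~Ser.~B,~1976) conjectured for the $k$th multichromatic number.

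We prove that the value is exactly $qd-2r$ whenever $r\le s/36$, for all $q$ and all $d\ge 2s$. This determines the parameter for a constant fraction of the residues of $k$ modulo $s$. For all other residues we determine it up to an additive term of $56r$.

Both lower bounds hold in a much less restrictive model. The field is arbitrary, and the subspace of a vertex is only required to intersect trivially the span of the subspaces of its neighbors. They therefore apply also to the block version of Haemers' minrank, to vector linear index codes, and to multichromatic numbers. The proofs use neither topology nor the structure of large intersecting families.
\end{abstract}

\section{Introduction}

A $t$-dimensional {\em orthogonal $k$-subspace representation} of a graph $G$ assigns to each vertex $v$ a $k$-dimensional subspace $U_v\subseteq\R^t$, so that adjacent vertices receive orthogonal subspaces. The least possible $t$ is denoted by $\od_k(G,\R)$. For $k=1$ this is the {\em orthogonality dimension} of $G$, which goes back to the work of Lov\'asz on the Shannon capacity~\cite{Lovasz79}. If only coordinate subspaces are allowed, one obtains the {\em $k$th multichromatic number} $\chi_k(G)$, the least number of colors that suffices to give each vertex $k$ colors with no color shared along an edge. Thus $\od_k(G,\R)\le\chi_k(G)$.

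For $d\ge 2s$, the {\em Kneser graph} $K(d,s)$ has the $s$-subsets of $[d]=\{1,\dots,d\}$ as its vertices and the disjoint pairs as its edges. A graph $G$ has a homomorphism to $K(d,s)$ exactly when $\chi_s(G)\le d$. Hence the parameters of $K(d,s)$ govern what a multicoloring with $s$ colors per vertex implies for other multiplicities. Stahl~\cite{Stahl76} proved that for $q\ge1$ and $0\le r<s$,
\begin{equation}\label{eq:upper}
\chi_{qs-r}(K(d,s))\le qd-2r,
\end{equation}
and conjectured that this is optimal.

\begin{conjecture}[Stahl's Conjecture~\cite{Stahl76}]\label{conj:Stahl}
For all integers $d\ge 2s$, $q\ge1$, and $0\le r<s$, it holds that $\chi_{qs-r}(K(d,s))=qd-2r$.
\end{conjecture}

The conjecture is known for $q=1$, by the Lov\'asz--Kneser theorem~\cite{Lovasz78}, for $s\le3$ and for $d\le 2s+1$~\cite{Stahl76,GareyJ76,Stahl98}, for $K(10,4)$~\cite{Kincses13}, and for $r(d-2s)\le s$~\cite{HeuvelX24}. The last range shrinks to $r=0$ once $d>3s$. In general, following~\cite{CGJ78}, Stahl~\cite{Stahl98} showed that the conjectured value is correct up to an additive term of $s^2-3s+4$.

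Golovnev and Haviv~\cite{GolovnevH20} initiated the study of the geometric form of this problem, motivated by the hardness of approximating the orthogonality dimension. It is a stronger statement than Conjecture~\ref{conj:Stahl}, and the counting arguments for color classes do not apply to it. The present work determines the geometric parameter exactly in a range that does not shrink with $d$, and nearly determines it everywhere else.

\subsection{Our Contribution}

\subsubsection{The Generalized Orthogonality Dimension of Kneser Graphs}

The equality $\od_{qs-r}(K(d,s),\R)=qd-2r$ was proved for $qs-r=1$ by Haviv~\cite{Haviv19topo} and for $s=2$ by Golovnev and Haviv~\cite{GolovnevH20}. The bound $\od_k(K(d,s),\R)\ge kd/s$ of Bukh and Cox~\cite{BukhC19} gives it whenever $r(d-2s)<s$. For $k\ge s\ge3$, it was shown in~\cite{GolovnevH20} that
\[
\od_k(K(d,s),\R)\ \ge\ \frac{k-\lceil (k+1)/s\rceil+1}{s-1}\cdot d-c(s,k).
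\]
The coefficient of $d$ here is the conjectured one for $r=1$ but is smaller for $r\ge2$. Golovnev and Haviv asked whether the bound can be raised to Stahl's value, at least up to an additive term independent of $d$. Our main result gives the exact value for a constant fraction of the remainders $r$.

\begin{theorem}\label{thm:IntroExact}
For all integers $d\ge 2s$, $q\ge1$, and $0\le r\le s/36$,
\[
\od_{qs-r}(K(d,s),\R)=qd-2r.
\]
\end{theorem}

For the remaining values of $r$ we lose an additive term that depends neither on $d$ nor on $q$. This answers the additive form of the question of~\cite{GolovnevH20}.

\begin{theorem}\label{thm:IntroAll}
For all integers $d\ge 2s$, $q\ge1$, and $0\le r<s$,
\[
qd-58r\ \le\ \od_{qs-r}(K(d,s),\R)\ \le\ qd-2r.
\]
\end{theorem}

For instance, $\od_4(K(d,3),\R)\ge 2d-116$, whereas the bound of~\cite{GolovnevH20} is $3d/2-O(1)$. Hence the hardness reduction studied in~\cite{Haviv19MFCS,GolovnevH20} attains, asymptotically, the factor $2$ that is its natural limit. (Larger hardness factors have since been obtained by other reductions~\cite{ChawinH23}.)

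We do not settle the exact value for all $r$. Conjecture~\ref{conj:Stahl} remains open, and so does the question of~\cite{GolovnevH20} whether $\od_4(K(d,3),\R)=2d-4$. We have not tried to optimize the constants $36$ and $58$.

\subsubsection{The Generalized Minrank of Kneser Graphs}

Our lower bounds use no inner product, and we prove them for the following parameter.

\begin{definition}[Independent Subspace Representation]\label{def:indep}
A $t$-dimensional {\em independent $k$-subspace representation} of a graph $G$ over a field $\Fset$ assigns to each vertex $v$ a $k$-dimensional subspace $U_v\subseteq\Fset^t$, so that
\[
U_v\cap\sum_{v'\text{ adjacent to }v}U_{v'}=\{0\}\qquad\text{for every }v.
\]
The least possible $t$ is denoted by $\mu_k(G,\Fset)$.
\end{definition}

For $k=1$ this is the minrank of the complement of $G$, introduced by Haemers~\cite{Haemers79}. For general $k$ it is the block version of minrank that underlies the fractional Haemers bound~\cite{BukhC19}. It is also the optimal length of a linear index code~\cite{BBJK11} for the complement of $G$ when each message consists of $k$ field elements. Clearly,
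\begin{equation}\label{eq:sandwich}
\mu_k(G,\R)\le\od_k(G,\R)\le\chi_k(G)\qquad\text{and}\qquad\mu_k(G,\Fset)\le\chi_k(G).
\end{equation}

\begin{theorem}\label{thm:IntroMinrank}
For every field $\Fset$ and for all integers $d\ge 2s$, $q\ge1$, and $0\le r<s$,
\[
qd-58r\ \le\ \mu_{qs-r}(K(d,s),\Fset)\ \le\ qd-2r,
\]
and the upper bound is an equality whenever $r\le s/36$.
\end{theorem}

In this range, then, no linear construction over any field improves on Stahl's multicoloring by even a single dimension. Theorem~\ref{thm:IntroMinrank} implies Theorems~\ref{thm:IntroExact} and~\ref{thm:IntroAll}. It also gives Conjecture~\ref{conj:Stahl} for $r\le s/36$, and it reduces the additive error of~\cite{Stahl98} from quadratic in $s$ to linear.

Let us describe the proof of the exact bound. A representation assigns to every set $S\subseteq[d]$ the span $U_S$ of the subspaces of its $s$-subsets. We compare $\dim U_S$ with $q|S|$, and we call the span of the spaces $U_{T\cup\{z\}}$, over all $z$, the {\em link} of $T$. A greedy argument shows that if the dimension is smaller than $qd-2r$, then {\em every} set $T$ of intermediate size has a small link, either in the representation or, after complementing $T$, in its dual. Here ``small'' means that the dimension of the link falls short of $qd$ by more than $s$. On the other hand, we show that the link of a {\em random} set of a suitable size falls short of $qd$ by only $O(r)$. These two statements are incompatible when $s\ge36r$.

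Our averaging over windows of a random ordering is in the spirit of Katona's circle method~\cite{Katona72}. The proof of the bound for general $r$ also uses a weighted form of the sweeping argument that Leader and Long~\cite{LeaderL14} used to find long geodesics in subgraphs of the hypercube.

\subsection{Outline}

In Section~\ref{sec:systems} we introduce subspace systems and prove their basic properties. In Section~\ref{sec:exact} we prove the exact bound. In Section~\ref{sec:general} we prove the bound for general $r$ and deduce Theorems~\ref{thm:IntroExact},~\ref{thm:IntroAll}, and~\ref{thm:IntroMinrank}.

\section{Subspace Systems}\label{sec:systems}

Throughout, vector spaces are finite-dimensional over an arbitrary fixed field. For $S\subseteq[d]$ we write $\overline S=[d]\setminus S$, and we abbreviate $S\cup\{z\}$ and $S\setminus\{z\}$ by $S+z$ and $S-z$. For subspaces $U,W$ of a common space, put
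\[
\dim(U\mid W)=\dim(U+W)-\dim W=\dim U-\dim(U\cap W).
\]
This quantity does not decrease when $U$ is enlarged and does not increase when $W$ is enlarged. For every subspace $U'$ it satisfies
\begin{equation}\label{eq:chain}
\dim(U\mid W)\le\dim(U'\mid W)+\dim(U\mid W+U').
\end{equation}

\subsection{Linear Algebra Lemma}

\begin{definition}[Subspace System]\label{def:system}
A {\em system} on $[d]$ of dimension $t$ is a family $U=(U_S)_{S\subseteq[d]}$ of subspaces of a $t$-dimensional space $E$, such that $U_S\subseteq U_{S'}$ whenever $S\subseteq S'$. We put
\[
\rho(S)=\dim(U_S\mid U_{\overline S}).
\]
The system is an {\em $(s,k)$-system} if $\rho(A)\ge k$ for every $s$-subset $A$ of $[d]$.
\end{definition}

The {\em dual} of $U$ is the system $V$ in the dual space $E^*$, where $V_S$ is the annihilator of $U_{\overline S}$. Thus $\dim V_S=t-\dim U_{\overline S}$.

\begin{lemma}\label{lemma:basic}
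Let $U$ be a system on $[d]$ of dimension $t$.
\begin{enumerate}
\item\label{itm:dims} For every $S$, we have $\dim U_S\ge\rho(S)$ and $\dim U_{\overline S}\le t-\rho(S)$.
\item\label{itm:dual} The dual system has the same function $\rho$.
\item\label{itm:restrict} If $U$ is an $(s,k)$-system and $Y\subseteq[d]$, then there is an $(s,k)$-system on the ground set $Y$ of dimension $\rho(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item~\ref{itm:dims} is immediate from the definition. For Item~\ref{itm:dual}, the space $V_S\cap V_{\overline S}$ is the annihilator of $U_{\overline S}+U_S$, so
\[
\dim(V_S\mid V_{\overline S})=(t-\dim U_{\overline S})-\big(t-\dim(U_S+U_{\overline S})\big)=\rho(S).
\]
For Item~\ref{itm:restrict}, assign to each $S\subseteq Y$ the subspace $(U_S+U_{\overline Y})/U_{\overline Y}$ of the space $(U_Y+U_{\overline Y})/U_{\overline Y}$, whose dimension is $\rho(Y)$. For $A\subseteq Y$, the value of $\rho$ in the new system is $\dim(U_A\mid U_{Y\setminus A}+U_{\overline Y})$. This is at least $\rho(A)$, because $U_{Y\setminus A}+U_{\overline Y}\subseteq U_{\overline A}$.
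\end{proof}

For a system $U$, let $u_j$ denote the average of $\dim U_S$ over the $j$-subsets $S$ of $[d]$, and let
\[
w_j=u_{j+1}-u_j.
\]
For the dual system, the corresponding quantities at level $d-1-j$ are
\begin{equation}\label{eq:dualavg}
u^V_{d-1-j}=t-u_{j+1}\qquad\text{and}\qquad w^V_{d-1-j}=w_j.
\end{equation}
In an $(s,k)$-system with $d\ge2s$ we have $u_s\ge k$ and $u_{d-s}\le t-k$, and therefore
\begin{equation}\label{eq:telescope}
t\ \ge\ 2k+\sum_{j=s}^{d-s-1}w_j.
\end{equation}

\subsection{Staircases}

\begin{definition}[Staircase]
A {\em staircase} of length $m$ is a sequence of pairs $(X_1,a_1),\dots,(X_m,a_m)$, where $a_1,\dots,a_m$ are distinct elements of $X_1\subseteq[d]$, and for every $i<m$ the set $X_{i+1}\subseteq[d]$ contains $X_i-a_i$ and contains none of $a_1,\dots,a_i$.
\end{definition}

Staircases arise as follows. Consider a walk on the subsets of $[d]$ that adds or removes one element in each step and changes the status of each element at most once. Record a removal step as $(X,a)$, where $a$ is the removed element and $X$ is the set just before its removal. Then any consecutive terms of the sequence of removal steps form a staircase.

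\begin{lemma}\label{lemma:staircase}
For every system $U$ and every staircase $(X_1,a_1),\dots,(X_m,a_m)$,
\[
\rho(\{a_1,\dots,a_m\})\ \le\ \sum_{i=1}^m\big(\dim U_{X_i}-\dim U_{X_i-a_i}\big).
\]
\end{lemma}

\begin{proof}
Let $K=\{a_1,\dots,a_m\}$, and define $F_0=U_K$ and $F_i=F_{i-1}\cap U_{X_i-a_i}$. Then $F_{i-1}\subseteq U_{X_i}$, so
\[
\dim F_{i-1}-\dim F_i=\dim(F_{i-1}\mid U_{X_i-a_i})\le\dim U_{X_i}-\dim U_{X_i-a_i}.
\]
The set $X_m-a_m$ is disjoint from $K$. Hence $F_m\subseteq U_K\cap U_{\overline K}$, that is, $\dim F_0-\dim F_m\ge\rho(K)$. Summing over $i$ completes the proof.
\end{proof}

The next corollary recovers the bound $kd/s$ of Bukh and Cox~\cite{BukhC19}.

\begin{corollary}\label{cor:fractional}
In an $(s,k)$-system of dimension $t$ on $[d]$, where $d\ge 2s$, we have $w_j\ge k/s$ for $s\le j\le d-s$. Consequently, $u_j\ge kj/s$ for these $j$, and $t\ge kd/s$.
\end{corollary}

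\begin{proof}
Let $x_1,\dots,x_d$ be a uniformly random ordering of $[d]$. Apply Lemma~\ref{lemma:staircase} with $X_i=\{x_i,\dots,x_{i+j}\}$ and $a_i=x_i$ for $i\in[s]$. Taking expectations gives $k\le s\cdot w_j$. The other two bounds follow from $u_s\ge k$ and from~\eqref{eq:telescope}.
\end{proof}

\section{The Exact Bound}\label{sec:exact}

In this section we prove the following.

\begin{theorem}\label{thm:exact}
Let $q,s\ge1$ and $r\ge0$ be integers with $s\ge36r$, and let $d\ge2s$. Every $(s,qs-r)$-system on $[d]$ has dimension at least $qd-2r$.
\end{theorem}

For a system $U$ and a set $T\subseteq[d]$, the {\em link} of $T$ is the subspace
\[
L_T=U_T+\sum_{z\notin T}U_{T+z}.
\]
Note that $L_T\subseteq L_{T'}$ whenever $T\subseteq T'$. Given the integer $q$, we also define
\[
\psi(T)=q|T|-\dim U_T\qquad\text{and}\qquad c(T)=qd-\dim L_T.
\]

\subsection{Extending a Set with a Large Link}

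The first lemma shows that a set with a large link can be extended to size $d-s$ without increasing $\psi$.

\begin{lemma}\label{lemma:extend}
For every system and every set $T$ with $|T|\le d-s$, there is a set $S\supseteq T$ with $|S|=d-s$ such that
\[
\psi(S)\le\max\big(\psi(T),\ c(T)-s\big).
\]
\end{lemma}

\begin{proof}
For $J\subseteq\overline T$, put
\[
R(J)=\dim\Big(\sum_{z\in J}U_{T+z}\ \Big|\ U_T\Big)\qquad\text{and}\qquad\phi(J)=q|J|-R(J).
\]
Then $\psi(T\cup J)\le\psi(T)+\phi(J)$ and $\phi(\overline T)=c(T)-\psi(T)$.

The function $R$ is submodular with $R(\emptyset)=0$, so $\sum_{z\in J}(R(J)-R(J-z))\le R(J)$. Hence every nonempty $J$ has an element $z$ with $R(J)-R(J-z)\le R(J)/|J|$, and this element satisfies $\phi(J-z)\le(1-1/|J|)\cdot\phi(J)$. Since $\phi$ takes integer values, it follows that
\[
\phi(J-z)\le\max\big(0,\ \phi(J)-1\big).
\]
Starting from $\overline T$, remove such an element $s$ times. The resulting set $J$ satisfies $\phi(J)\le\max(0,\,c(T)-\psi(T)-s)$, and $S=T\cup J$ is as required.
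\end{proof}

\subsection{The Link of a Random Set}

The second lemma shows that links are large on average, provided that the average increment $w_j$ is not much larger than the values of $\rho$ force it to be.

\begin{lemma}\label{lemma:link}
Let $U$ be a system on $[d]$, let $j$ be an integer with $d/3<j<d$, and put $\ell=\min(j,d-j)$. Suppose that for some integer $1\le b\le\ell$ and some real $\lambda$, every $b$-subset $K$ of $[d]$ satisfies $\rho(K)\ge\lambda b$. Then a uniformly random $j$-subset $T$ of $[d]$ satisfies
\[
\Ex[\dim L_T]\ \ge\ u_j+(d-j)\lambda-\gamma_j\cdot\ell\,(w_j-\lambda),
\qquad\text{where}\quad
\gamma_j=1+\frac{2\max(0,d-2j)}{3j-d}.
\]
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_d$ be a uniformly random ordering of $[d]$, and consider the windows
\[
A_i=\{x_{i+1},\dots,x_{i+j}\},\qquad 0\le i\le d-j.
\]
Note that $(A_1,\dots,A_{i+1})$ has the same distribution as $(A_0,\dots,A_i)$. We show that the subspaces of all the windows span a large space, and that most of this space lies in the link of $A_0$.

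\medskip\noindent{\em Step 1: The span of the windows.}
For $1\le i\le d-j$, let
\[
\sigma_i=\Ex\big[\dim(U_{A_i}\mid U_{A_0}+\dots+U_{A_{i-1}})\big].
\]
Omitting $U_{A_0}$ from the definition of $\sigma_{i+1}$ cannot decrease it and yields $\sigma_i$. So the sequence $(\sigma_i)$ is non-increasing. The set $K=\{x_{d-b+1},\dots,x_d\}$ is contained in $A_{d-j}$ and is disjoint from $A_0,\dots,A_{d-j-b}$. Hence the last $b$ terms of the sequence sum to at least $\Ex[\rho(K)]\ge\lambda b$. The average of all the terms is thus at least $\lambda$, which gives
\begin{equation}\label{eq:span}
\Ex\big[\dim(U_{A_0}+\dots+U_{A_{d-j}})\big]\ \ge\ u_j+(d-j)\lambda.
\end{equation}

\medskip\noindent{\em Step 2: The intersection of the windows.}
Let $F_i=U_{A_0}\cap\dots\cap U_{A_i}$, and for $1\le i\le\ell$ let
\[
\delta_i=\Ex[\dim F_{i-1}-\dim F_i]=\Ex\big[\dim(F_{i-1}\mid U_{A_i})\big].
\]
Omitting $U_{A_0}$ from the intersection shows, as before, that $(\delta_i)$ is non-increasing. The set $K=\{x_{\ell-b+1},\dots,x_\ell\}$ is contained in each of $A_0,\dots,A_{\ell-b}$ and is disjoint from $A_\ell$. Therefore
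\[
\dim F_{\ell-b}-\dim F_\ell\ \ge\ \dim(F_{\ell-b}\mid U_{A_\ell})\ \ge\ \rho(K)\ \ge\ \lambda b.
\]
So the last $b$ terms sum to at least $\lambda b$, and
\begin{equation}\label{eq:intersection}
\sum_{i=1}^{\ell}\delta_i\ \ge\ \ell\lambda.
\end{equation}

\medskip\noindent{\em Step 3: Adding one element to two different sets.}
For $j$-sets $B,B'$ and an element $z\notin B\cup B'$, put
\[
\eps(B,B',z)=\dim(U_{B'+z}\mid U_{B'}+U_{B+z}).
\]
This is the part of the contribution of $z$ to $B'$ that is not already present in $U_{B+z}$. For $0\le i<\ell$, let $\eps_i\ge 0$ be its average over all the triples with $|B'\setminus B|=i$. The permutations of $[d]$ act transitively on these triples.

We claim that $\eps_{i-1}\le w_j-\delta_i$ for $1\le i\le\ell$. To see this, take
\[
B=A_0-x_i+x_{j+1},\qquad B'=A_i,\qquad z=x_i.
\]
Here $z\notin B\cup B'$ and $B'\setminus B=\{x_{j+2},\dots,x_{j+i}\}$, so this is a uniformly random triple with $|B'\setminus B|=i-1$. As $B+z\supseteq A_0$ and $B'+z\supseteq A_{i-1}$, the space $F_{i-1}$ lies in both $U_{B+z}$ and $U_{B'+z}$. It follows that
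\begin{align*}
\eps(B,B',z)&\le\dim U_{A_i+z}-\dim(U_{A_i}+F_{i-1})\\
&=\big(\dim U_{A_i+z}-\dim U_{A_i}\big)-\dim(F_{i-1}\mid U_{A_i}),
\end{align*}
and the claim follows by taking expectations. Together with~\eqref{eq:intersection}, it gives
\begin{equation}\label{eq:eta}
\sum_{i=0}^{\ell-1}\eps_i\ \le\ \eta,\qquad\text{where }\eta=\ell\,(w_j-\lambda).
\end{equation}

\medskip\noindent{\em Step 4: From the link to the span.}
Take $T=A_0$ and $M_i=L_T+U_{A_0}+\dots+U_{A_i}$, so that $M_0=L_T$. Fix $0\le i<d-j$ and let $z=x_{i+j+1}$. Since $A_{i+1}\subseteq A_i+z$,
\[
\dim M_{i+1}-\dim M_i\ \le\ \dim(U_{A_i+z}\mid M_i).
\]
The space $M_i$ contains $U_{A_0+z}$, as well as $U_{A_h}$ for all $h\le i$. If $i<\ell$, the right-hand side is therefore at most $\eps(A_0,A_i,z)$, whose expectation is $\eps_i$. By~\eqref{eq:eta}, these indices contribute at most $\eta$ in total.

Indices $i\ge\ell$ occur only if $d>2j$. In that case $\ell=j$, and there are $d-2j$ of them. For such an $i$, and for every $h$ with $i-j+1\le h\le j-1$, we apply~\eqref{eq:chain} to get
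\begin{align*}
\dim(U_{A_i+z}\mid M_i)&\le\dim(U_{A_h+z}\mid M_i)+\dim(U_{A_i+z}\mid M_i+U_{A_h+z})\\
&\le\eps(A_0,A_h,z)+\eps(A_h,A_i,z).
\end{align*}
The expectation of the last expression is $\eps_h+\eps_{i-h}$. There are $2j-1-i\ge3j-d$ choices of $h$, and by~\eqref{eq:eta} the sum of $\eps_h+\eps_{i-h}$ over these choices is at most $2\eta$. Hence each index $i\ge\ell$ contributes at most $2\eta/(3j-d)$.

Altogether, $\Ex[\dim M_{d-j}-\dim L_T]\le\gamma_j\,\eta$. Since $M_{d-j}$ contains the span of the windows, the lemma follows from~\eqref{eq:span}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Put $k=qs-r$. If $r=0$ or $d=2s$, the theorem follows from Corollary~\ref{cor:fractional}. We fix $r\ge1$ and argue by induction on $d$. Let $d>2s$, and note that $d\ge73$.

Suppose for contradiction that $U$ is an $(s,k)$-system on $[d]$ of dimension smaller than $qd-2r$. Enlarging the ambient space does not change $\rho$, so we may assume that the dimension is exactly
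\[
t=qd-2r-1.
\]
Let $V$ be the dual system. By Lemma~\ref{lemma:basic}, it is also an $(s,k)$-system of dimension $t$, with the same function $\rho$. Subscripts on $\psi$ and $c$ will indicate the system in question. By Item~\ref{itm:restrict} of Lemma~\ref{lemma:basic} and the induction hypothesis,
\begin{equation}\label{eq:IH}
\rho(Y)\ge q|Y|-2r\qquad\text{whenever }2s\le|Y|<d.
\end{equation}

\medskip\noindent{\em Every set has a small link in $U$ or in $V$.}
In each of the two systems, every set $S$ of size $d-s$ satisfies
\[
\psi(S)\ge q(d-s)-(t-k)=r+1.
\]
So by Lemma~\ref{lemma:extend}, every set $X$ with $|X|\le d-s$ and $\psi(X)\le r$ has $c(X)\ge s+r+1$. Moreover, $c\ge qd-t=2r+1$ on all sets.

Now let $T\subseteq X$ be sets with $s\le|X|\le d-s$. We have
\[
\psi_U(X)+\psi_V(\overline X)=qd-t=2r+1,
\]
so one of the two terms is at most $r$. As $c_U(T)\ge c_U(X)$, we conclude that
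\begin{equation}\label{eq:dichotomy}
c_U(T)+c_V(\overline X)\ \ge\ (s+r+1)+(2r+1)=s+3r+2.
\end{equation}

\medskip\noindent{\em Choosing a level.}
Let $j_0=\max(s,\lceil2d/5\rceil)$, and note that $2j_0<d$. We claim that there is an integer $j$ with
\begin{equation}\label{eq:level}
j_0\le j\le d-1-j_0\qquad\text{and}\qquad w_j\le q+\frac{10r}{d-8}.
\end{equation}
If $j_0=s$, then by~\eqref{eq:telescope} the $d-2s$ numbers $w_j$ in this range sum to at most $t-2k<q(d-2s)$, so one of them is smaller than $q$.

Otherwise $j_0=\lceil2d/5\rceil$, and $d-2j_0\ge(d-8)/5$. In this case $u_{j_0}\ge qj_0-2r$. Indeed, this follows from~\eqref{eq:IH} if $j_0\ge2s$, and from Corollary~\ref{cor:fractional} if $j_0<2s$. The same bound for $V$ reads $t-u_{d-j_0}\ge qj_0-2r$. Hence
\[
\sum_{j=j_0}^{d-1-j_0}w_j=u_{d-j_0}-u_{j_0}\le t-2qj_0+4r\le q(d-2j_0)+2r,
\]
and the claim follows by averaging.

\medskip\noindent{\em Random sets have large links.}
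Fix $j$ as in~\eqref{eq:level}, and put
\[
j'=d-1-j,\qquad\ell=\min(j,d-j),\qquad\ell'=\min(j',d-j').
\]
The four numbers $j,j',\ell,\ell'$ are all at least $j_0$. Let $X$ be a uniformly random $(j+1)$-set, and let $T$ be a uniformly random $j$-subset of $X$. Then $T$ is a uniformly random $j$-set, $\overline X$ is a uniformly random $j'$-set, and~\eqref{eq:dichotomy} applies to them.

The hypothesis of Lemma~\ref{lemma:link} holds for $U$ at level $j$ with $\lambda=q-2r/\ell$. If $\ell\ge2s$, take $b=\ell$ and use~\eqref{eq:IH}. If $\ell<2s$, take $b=s$ and use $k/s=q-r/s\ge\lambda$. Since $\ell\le d/2$ and $d\ge73$,
\[
\ell\,(w_j-\lambda)\ \le\ 2r+\frac{5rd}{d-8}\ \le\ 7.7r.
\]
The lemma therefore gives
\[
\Ex[c_U(T)]\ \le\ (qj-u_j)+\frac{2r(d-j)}{\ell}+7.7r\,\gamma_j.
\]
Apply the same argument to $V$ at level $j'$. By~\eqref{eq:dualavg}, it gives
\[
\Ex[c_V(\overline X)]\ \le\ (qj'-t+u_{j+1})+\frac{2r(j+1)}{\ell'}+7.7r\,\gamma_{j'}.
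\]

We add the two inequalities term by term.
\begin{itemize}
\item The first terms sum to $2r+1+(w_j-q)\le 2r+1+0.2r$.
\item Since $\ell,\ell'\ge2d/5$, the second terms sum to at most $5r(d+1)/d\le5.1r$.
\item We have $\gamma_j+\gamma_{j'}\le4$. Indeed, $j,j'\ge2d/5$ implies that both numbers are at most $3$. If one of $j,j'$ is at least $d/2$, then the corresponding number is $1$. Otherwise $j=j'=(d-1)/2$, and both equal $1+2/(j-1)\le2$.
\end{itemize}
Comparing with~\eqref{eq:dichotomy}, we obtain
\[
s+3r+2\ \le\ 2r+1+0.2r+5.1r+30.8r.
\]
Thus $s<35.1r$, contrary to the assumption $s\ge36r$.
\end{proof}

\section{General Remainders}\label{sec:general}

We now allow every $r<s$ and prove the following.

\begin{theorem}\label{thm:general}
For all integers $q\ge1$, $0\le r<s$, and $d\ge2s$, every $(s,qs-r)$-system on $[d]$ has dimension at least $qd-58r$.
\end{theorem}

We first prove a bound whose error grows logarithmically with $d/s$. That bound shows that an $(s,qs-r)$-system is also an $(s',qs'-r')$-system with a much smaller ratio $r'/s'$, to which Theorem~\ref{thm:exact} applies.

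\subsection{A Bound with Logarithmic Error}

The following lemma improves on the bound $w_j\ge q-r/s$ of Corollary~\ref{cor:fractional} at high levels. The second phase of the walk in its proof adapts the argument of Leader and Long~\cite{LeaderL14}.

\begin{lemma}\label{lemma:sweep}
Let $0\le r<s$. In every $(s,qs-r)$-system on $[d]$, and for every integer $j$ with $3s\le j\le(d-1)/2$,
\[
w_j\ \ge\ q-\frac{2r}{j-s+1}.
\]
\end{lemma}

\begin{proof}
For $a\in X\subseteq[d]$, define the {\em deficit} of the pair $(X,a)$ as the integer
\[
\Delta(X,a)=q-\big(\dim U_X-\dim U_{X-a}\big).
\]
By Lemma~\ref{lemma:staircase}, every staircase of length $s$ has total deficit at most $r$. Let $p^+$ and $p^-$ be the averages of $\max(\Delta,0)$ and $\max(-\Delta,0)$, respectively, over all the pairs $(X,a)$ with $|X|=j+1$. Then $p^+-p^-=q-w_j$.

Put $h=j-s$. Choose uniformly at random a sequence of $2j+1$ distinct elements of $[d]$, and denote it by
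\[
a_1,\dots,a_s,\quad b_1,\dots,b_s,\quad z_1,\dots,z_{2h+1}.
\]
Let $A$, $B$, and $Z$ be the three corresponding sets. Let $\Omega$ be the family of the subsets of $Z$ of size $h$ or $h+1$, and choose $Z_0\in\Omega$ uniformly. We define a walk that starts at $A\cup Z_0$, visits only sets of size $j$ and $j+1$, and has two phases.

In the first phase, for $i=1,\dots,s$, we remove $a_i$ and add $b_i$, in the order that keeps the size in $\{j,j+1\}$. This phase ends at $B\cup Z_0$. Each of its $s$ removal steps is a uniformly random pair $(X,a)$ with $|X|=j+1$.

In the second phase, we go over $i=1,\dots,2h+1$. Suppose that the current set is $B\cup Z_{i-1}$, and let $Z'$ be obtained from $Z_{i-1}$ by changing the status of $z_i$. If $Z'\in\Omega$ and $\Delta(B\cup Z_{i-1}\cup Z',z_i)>0$, we set $Z_i=Z'$. Otherwise we set $Z_i=Z_{i-1}$.

For a fixed choice of the sequence, the map $Z_{i-1}\mapsto Z_i$ is an involution of $\Omega$. Hence every $Z_i$ is uniformly distributed on $\Omega$, conditionally on the sequence. In particular, the event that $|Z_{i-1}|=h+1$ and $z_i\in Z_{i-1}$ has probability $\frac12\cdot\frac{h+1}{2h+1}$. Conditioned on this event, $(B\cup Z_{i-1},z_i)$ is a uniformly random pair $(X,a)$ with $|X|=j+1$, and $z_i$ is removed exactly when the deficit of this pair is positive. So the expected total deficit of the removal steps of the second phase is $\frac{h+1}{2}\,p^+$.

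The walk changes the status of each element at most once, so its last $s$ removal steps form a staircase. Their total deficit is at most $r<s$, and each removal step of the second phase has deficit at least $1$. It follows that the second phase has fewer than $s$ removal steps. The staircase thus consists of all of them, together with some removal steps of the first phase. We bound the contribution of the latter from below by minus the sum of $\max(-\Delta,0)$ over all $s$ removal steps of the first phase. Taking expectations, we get
\[
\frac{h+1}{2}\,p^+-s\,p^-\ \le\ r.
\]
Since $h+1\ge2s$, this implies that $\frac{h+1}{2}\,(p^+-p^-)\le r$, as required.
\end{proof}

\begin{proposition}\label{prop:log}
Let $0\le r<s$ and $d\ge2s$. The dimension $t$ of every $(s,qs-r)$-system on $[d]$ satisfies
\[
t\ \ge\ qd-r\cdot\Big(6+4\ln\max\Big(1,\frac{d}{4s}\Big)\Big).
\]
\end{proposition}

\begin{proof}
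For $d\le4s$, Corollary~\ref{cor:fractional} gives $t\ge qd-4r$. Suppose that $d>4s$. By~\eqref{eq:telescope},
\[
qd-t\ \le\ 2r+\sum_{j=s}^{d-s-1}(q-w_j).
\]
Consider the terms with $j\le(d-1)/2$. For $j<3s$ we use Corollary~\ref{cor:fractional}, and for $j\ge3s$ we use Lemma~\ref{lemma:sweep}. These terms sum to at most
\[
2s\cdot\frac rs+\sum_{2s<i\le d/2}\frac{2r}{i}\ \le\ 2r+2r\ln\frac{d}{4s}.
\]
By~\eqref{eq:dualavg}, the same estimate for the dual system bounds the sum of the remaining terms.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $U$ be an $(s,qs-r)$-system on $[d]$ of dimension $t$, and put $s'=1100s$ and $r'=29r$. If $d<2s'$, then Proposition~\ref{prop:log} gives
\[
t\ge qd-r\,(6+4\ln550)\ge qd-32r.
\]

Suppose that $d\ge2s'$. For every $s'$-subset $Y$ of $[d]$, Lemma~\ref{lemma:basic} provides an $(s,qs-r)$-system on $Y$ of dimension $\rho(Y)$. By Proposition~\ref{prop:log},
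\[
\rho(Y)\ \ge\ qs'-r\,(6+4\ln275)\ \ge\ qs'-r'.
\]
Thus $U$ is an $(s',qs'-r')$-system. Since $36r'=1044r\le s'$, Theorem~\ref{thm:exact} yields $t\ge qd-2r'=qd-58r$.
\end{proof}

\subsection{Applications}

It remains to return from systems to representations.

\begin{proof}[Proof of Theorems~\ref{thm:IntroExact},~\ref{thm:IntroAll}, and~\ref{thm:IntroMinrank}]
Let $k=qs-r$, and let $(U_A)$ be a $t$-dimensional independent $k$-subspace representation of $K(d,s)$ over $\Fset$. For $S\subseteq[d]$, let $U_S$ be the sum of the spaces $U_A$ over the $s$-subsets $A$ of $S$. For an $s$-set $A$, the space $U_{\overline A}$ is the span of the subspaces of the neighbors of $A$, so $\rho(A)=k$. We have thus obtained an $(s,k)$-system of dimension $t$. Theorems~\ref{thm:exact} and~\ref{thm:general} now give the lower bounds on $\mu_k(K(d,s),\Fset)$. The upper bounds, and the statements on $\od_k(K(d,s),\R)$, follow from~\eqref{eq:upper} and~\eqref{eq:sandwich}.
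\end{proof}

By~\eqref{eq:sandwich}, the same bounds hold for the multichromatic numbers. In terms of homomorphisms, they read as follows.

\begin{corollary}
Let $d\ge2s$, $q\ge1$, and $0\le r<s$. If $K(d,s)$ has a homomorphism to $K(t,qs-r)$, then $t\ge qd-58r$. For $r\le s/36$, such a homomorphism exists if and only if $t\ge qd-2r$.
\end{corollary}

\begin{remark}
Lemma~\ref{lemma:staircase} reduces the remaining cases to a question on Boolean functions. Let $f:2^{[d]}\to\{0,1\}$ be $0$ on all the sets of size at most $s$ and $1$ on all the sets of size at least $d-s$. Must there be a staircase of length $s$ with $f(X_i)=1$ and $f(X_i-a_i)=0$ for all $i$? We do not know the answer in general.

A positive answer for given $d$ and $s$ would give $\mu_{qs-r}(K(d,s),\Fset)=qd-2r$ for all $q$, $r$, and $\Fset$, and hence Conjecture~\ref{conj:Stahl} for $K(d,s)$. Indeed, in an $(s,qs-r)$-system of dimension smaller than $qd-2r$, we have $\psi\le r$ on the $s$-sets and $\psi>r$ on the $(d-s)$-sets. On the sets of intermediate size, let $f$ be the indicator of $\psi>r$. A staircase as above would then have total deficit at least $s>r$, which is impossible.
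\end{remark}

\end{document}
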